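# The prop profile of bi-Hamiltonian structures by numbering paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Strohmayer showed that formal bi-Hamiltonian structures, together with their extensions to graded manifolds, are governed by the minimal resolution of a prop with one odd Lie bracket and two compatible Lie cobrackets. We give a short proof which uses no Koszul duality theory and treats graphs of all genera at once. Once the directed paths of a graph are numbered, the leading part of the differential becomes multiplication by a vector in an exterior algebra.

## Introduction

Two Poisson structures form a bi-Hamiltonian structure if their sum is again Poisson. Such pairs are a standard source of commuting flows in the theory of integrable systems.

S. A. Merkulov [7] described formal Poisson structures as representations of the minimal resolution of a small quadratic prop, their *prop profile*. The prop profile of bi-Hamiltonian structures was found by H. Strohmayer [11]. His prop $\mathcal P=\mathcal Lie^1_2\mathcal Bi$ is generated by a Lie bracket of degree one and two compatible Lie cobrackets of degree zero (§2.1). Write $\mathcal P_\infty$ for its minimal resolution. Our purpose is to give a short, self-contained proof of his two theorems.

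**Theorem A.** *Representations of $\mathcal P_\infty$ in $\mathbb R^n$ correspond bijectively to those formal bi-Hamiltonian structures on $\mathbb R^n$ which vanish at $0$.*

This is a special case of the following graded statement. As in [11], the differential of $V$ counts as part of a representation.

**Theorem B.** *For any graded vector space $V$, representations of $\mathcal P_\infty$ in $V$ correspond bijectively to series $\Gamma=\sum_{k\ge0}{}_k\Gamma\,\hbar^k\in\wedge^\bullet\mathcal T_V[[\hbar]]$ such that*

1. ${}_k\Gamma\in\wedge^{\bullet\ge k+1}\mathcal T_V$,
2. $|\Gamma|=2$,
3. $[\Gamma,\Gamma]_S=0$,
4. $\Gamma|_0=0$.

The difficulty is to show that a certain complex of graphs is a resolution of $\mathcal P$. The proof in [11] starts from the Koszulness of the Lie operad and of the operad $\mathcal Lie^2$ of two compatible brackets, the latter obtained from posets of weighted partitions [10]. It then applies Gan's theorem on distributive laws [2], computes the dual dioperad, and passes to properads by [8] and to props by [12].

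Shorter arguments are now available for trees. Dotsenko and Khoroshkin [1] treat $\mathcal Lie^2$ by Gröbner bases, and Khoroshkin [5] has extended these to dioperads. Graphs of higher genus still require a separate theory: the $\frac12$-props of Kontsevich and Markl–Voronov [6], the distributive laws of [12], or Khoroshkin's criterion [4] in terms of a twisted associative algebra obtained by marking one input and one output.

We use none of these results. We number the directed paths from the inputs to the outputs of a graph, and rank each edge by the first path through it. This orders the inputs and the outputs of every vertex, whatever the genus, and removes all automorphisms. Each vertex then has a canonical trivalent expansion. The rearrangement inequality picks out the leading part of the differential, and this part is visibly exact. The resolutions of the dioperad, of the properad and of $\mathcal Lie^2$ come out as special cases (§3.5).

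Several ingredients are borrowed.

- The filtration by the number of paths is Kontsevich's (see [6]), as is the use of odd edges to handle signs.
- The reduction to exterior algebras is Priddy's argument [9], carried over to operads by Hoffbeck [3].
- Our ranks imitate the ordering of branches by their least leaf in [1, 3]. Comb-shaped normal forms appear in [11] and [5].
- The dictionary of Section 4 is that of [7, 11].

What we have not found elsewhere is the numbering of paths, which lets Priddy's argument run directly in the prop.

Section 1 fixes conventions. In Section 2 we construct the complex of graphs, and in Section 3 we prove that it is a resolution. Theorems A and B are deduced in Section 4. The appendix recalls why the minimal resolution is unique.

We work over a field $\mathbb K$ of characteristic zero, with the Koszul sign rule and with $V[i]_j=V_{i+j}$. The trivial and sign representations of $\mathbb S_n$ are denoted by $\mathbf 1_n$ and $\operatorname{sgn}_n$. An operation of type $(m,n)$ has $m$ outputs and $n$ inputs.

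## 1. Props and polyvector fields

This section describes the objects on the two sides of Theorem B.

### 1.1. Props

A *graph* is a finite directed graph without directed cycles, with labeled input and output legs. It need not be connected, and legs count as edges. The free prop $\mathcal F(E)$ on an $\mathbb S$-bimodule $E$ is spanned by graphs with vertices decorated by $E$.

A *minimal resolution* of $\mathcal P$ is a quasi-isomorphism of dg props $(\mathcal F(E),\delta)\to\mathcal P$ such that $\delta(E)$ involves only graphs with at least two vertices.

A *representation* of a dg prop in $V$ is a differential $d$ on $V$ together with a morphism of dg props to $\mathcal End_V$. Here $\mathcal End_V(m,n)=\operatorname{Hom}(V^{\otimes n},V^{\otimes m})$, with differential $\partial\mu=d\mu-(-1)^{|\mu|}\mu d$.

### 1.2. Polyvector fields

Let $\{e_a\}$ be a homogeneous basis of $V$, with dual coordinates $t^a$ of degree $-|e_a|$. Put $W=V[-1]$, let $s\colon V\to W$ be the canonical map of degree one, and put $\psi_a=se_a$. The polyvector fields on the formal manifold $V$ form the space
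$$\wedge^\bullet\mathcal T_V=\prod_{m,n\ge0}\operatorname{Hom}(\odot^nV,\odot^mW).$$
We write them as power series in the graded commuting variables $t^a,\psi_a$, so that $\wedge^m\mathcal T_V$ is the part of order $m$ in $\psi$. If $V$ is finite dimensional, all power series occur.

The parameter $\hbar$ has degree zero. We need the $\hbar$-linear Schouten bracket only for a series $\Gamma$ of even degree, where it is given in terms of left derivatives by
$$\tfrac12[\Gamma,\Gamma]_S=\sum_a\frac{\partial\Gamma}{\partial\psi_a}\frac{\partial\Gamma}{\partial t^a}.\tag{1}$$

## 2. The prop profile I: The complex of graphs

We recall the prop $\mathcal P$ and write down a candidate for its resolution.

### 2.1. Generators and relations

Let $\sigma\in\mathbb S_2$ be the transposition and $\zeta\in\mathbb S_3$ a three-cycle.

**Definition.** The prop $\mathcal P$ is generated by a *bracket* $\beta=\beta\sigma$ of type $(1,2)$ and degree one, and two *cobrackets* $\Delta_i=-\sigma\Delta_i$, $i=1,2$, of type $(2,1)$ and degree zero. The relations are
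$$\beta(\beta\otimes1)(1+\zeta+\zeta^2)=0,\tag{2}$$
$$\Delta_i\beta-(1-\sigma)(1\otimes\beta)(\Delta_i\otimes1)(1+\sigma)=0,\qquad i=1,2,\tag{3}$$
$$(1+\zeta+\zeta^2)\sum_{i+j=l}(\Delta_i\otimes1)\Delta_j=0,\qquad l=2,3,4.\tag{4}$$

*Remark.* In [11, §4.2] these relations are extracted from $[\Gamma,\Gamma]_S=0$ for $\Gamma=\hat Q+\hat P_1+\hbar\hat P_2$, where $\hat Q$ is a quadratic vector field and the $\hat P_i$ are linear bivector fields. The signs printed in the five-term relation of the 2008 preprint interchange the symmetry types of inputs and outputs. The signs in (3) are those which this equation gives, as formula (9) below confirms.

### 2.2. Colored graphs

For $m,n\ge1$ with $m+n\ge3$, let $E(m,n)$ be the sum of $m$ copies of $\operatorname{sgn}_m\otimes\mathbf 1_n$, placed in degree $2-m$. Denote its basis by $g_{m,n,k}$, $0\le k\le m-1$. All other $E(m,n)$ are zero. We picture $g_{m,n,k}$ as a vertex carrying a multiset of $m-1$ *colors*, of which $k$ are equal to $2$ and the rest to $1$.

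A *colored graph* is a graph made of such vertices. Thus each vertex has an input, an output, valence at least three, and one color fewer than it has outputs. An *orientation* is an ordering of all edges which leave a vertex.

The prop $\mathcal F(E)$ is spanned by oriented colored graphs, where reordering the edges multiplies a graph by the sign of the permutation. Both compositions concatenate orientations. Indeed, the degree of a generator has the parity of its number of outputs, so the Koszul sign for exchanging two vertices is the sign for exchanging their blocks of outputs.

### 2.3. The differential

To *split* a vertex $v$ is to replace it by two vertices joined by a new edge $u\to w$, and to distribute the inputs, outputs and colors of $v$ between $u$ and $w$ so that the result is a colored graph. Equal colors are not distinguished.

Let $\delta G$ be the sum of all splittings of all vertices of $G$, with the new edge placed first in the orientation. This is a derivation of $\mathcal F(E)$ of degree one. The terms of $\delta^2g_{m,n,k}$ are colored trees with two internal edges. Each tree occurs once for each order in which these edges can be created, and the two orientations are opposite. Hence $\delta^2=0$.

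The *excess* of a colored graph is $\sum_v(\operatorname{valence}(v)-3)$. The differential lowers it by one.

**Lemma 2.3.1.** *The cohomology of $(\mathcal F(E),\delta)$ in excess zero is $\mathcal P$.*

*Proof.* The part of excess zero is the free prop on $\beta=g_{1,2,0}$ and $\Delta_i=g_{2,1,i-1}$. A graph of excess one has one four-valent vertex and is otherwise trivalent. So the boundaries form the ideal generated by $\delta g_{1,3,0}$, $\delta g_{2,2,i-1}$ and $\delta g_{3,1,l-2}$.

Write $e$ for the internal edge of a tree with two vertices and $o_j$ for its output legs. The composites
$$\beta(\beta\otimes1),\qquad\Delta_i\beta,\qquad(1\otimes\beta)(\Delta_i\otimes1),\qquad(\Delta_i\otimes1)\Delta_j$$
have orientations $(o_1,e)$, $(o_1,o_2,e)$, $(o_2,o_1,e)$ and $(o_1,o_2,e,o_3)$. Their signs relative to $(e,o_1,o_2,\dots)$ are $-,+,-,+$. The boundaries above are therefore the left sides of (2), (3) and (4), the first with an overall minus sign. ∎

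## 3. The prop profile II: Exactness

Call a complex graded by excess *pure* if its cohomology vanishes in positive excess. In this section we show that $\mathcal F(E)$ is pure.

We use the following fact twice. If a complex is the union of subcomplexes $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with pure quotients, then it is pure. Indeed, a cocycle of positive excess in $F_p$ is cohomologous to one in $F_{p-1}$, and so eventually to zero.

### 3.1. Numbering the paths

A *full path* is a directed path from an input leg to an output leg. Every directed path in a colored graph visits each vertex at most once and extends to a full path.

Split a vertex $v$ into $u\to w$. The full paths of the new graph are those of the old one, except for the ones which enter $v$ by an edge given to $w$ and leave it by an edge given to $u$. So the number of full paths drops unless

$$u\text{ receives all inputs of }v,\quad\text{or}\quad w\text{ receives all outputs of }v.$$

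In these two cases the set of full paths is unchanged, and we call the splitting *lossless*.

A *numbered graph* is a colored graph together with a bijection from its set of full paths to some $\{1,\dots,N\}$. Let $D_N$ be the complex spanned by oriented numbered graphs with $N$ full paths. Its differential is the sum of the lossless splittings, which carry the numbering along. It squares to zero by the same cancellation as $\delta$.

**Lemma 3.1.1.** *If every $D_N$ is pure, then so is $\mathcal F(E)$.*

*Proof.* Filter $\mathcal F(E)$ by the number of full paths. The $N$-th quotient $C_N$ is spanned by graphs with $N$ full paths, and its differential is the sum of the lossless splittings. Averaging over the $N!$ numberings is a chain map $C_N\to D_N$, and forgetting the numbering is a chain map left inverse to it. So $C_N$ is a direct summand of $D_N$. ∎

A numbered graph has no nontrivial automorphism. An automorphism maps each full path to itself, so it fixes each edge on that path.

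Define the *rank* of an edge or a vertex to be the least number of a full path through it. The inputs of a vertex have distinct ranks, since no path uses two of them, and the same holds for the outputs. A lossless splitting preserves the ranks of the old edges.

### 3.2. Combs

Let $v$ be a vertex of a numbered graph. List its input ranks, output ranks and colors as
$$a_1<\dots<a_n,\qquad b_1<\dots<b_m,\qquad c_1\le\dots\le c_{m-1}.\tag{5}$$
The *comb* of $v$ is the chain of trivalent vertices
$$x_{n-1}\to\cdots\to x_1\to y_1\to\cdots\to y_{m-1}.\tag{6}$$
Here $x_i$ is a bracket carrying the input of rank $a_i$, and $y_j$ is a cobracket of color $c_j$ carrying the output of rank $b_j$. The remaining input is attached to the first vertex of the chain, and the remaining output to the last. Replacing $v$ by its comb does not change the set of full paths. The rank of $x_i$ is $a_i$ and the rank of $y_j$ is $b_j$.

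Call an internal edge $u\to w$ of a trivalent numbered graph *good* in the following three cases:

- (a) $u$ and $w$ are brackets, and $u$ has the larger rank;
- (b) $u$ is a bracket and $w$ is a cobracket;
- (c) $u$ and $w$ are cobrackets, $w$ has the larger rank, and the color of $u$ is at most that of $w$.

**Lemma 3.2.1.** *Contraction $(T,S)\mapsto T/S$ is a bijection from pairs consisting of a trivalent numbered graph $T$ and a set $S$ of its good edges to numbered graphs. Its inverse replaces every vertex by its comb.*

*Proof.* The edges displayed in (6) are good, and contracting them gives back $v$. It remains to show, for any pair $(T,S)$, that $T/S$ is a numbered graph whose combs are the contracted pieces.

A good edge entering a bracket is its input of larger rank. A good edge leaving a cobracket is its output of larger rank. So at most one good edge enters any vertex and at most one leaves it. Thus $S$ divides the vertices of $T$ into directed chains, and in each chain the brackets precede the cobrackets.

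An edge outside $S$ can enter a chain only at a bracket or at the first vertex. It can leave a chain only at a cobracket or at the last vertex. Each entering edge is therefore joined to each leaving edge by exactly one directed path along the chain. It follows that directed paths and cycles of $T/S$ lift uniquely to $T$. Hence $T/S$ has no directed cycles and has the same full paths as $T$. Giving each vertex the colors of its chain makes $T/S$ a numbered graph.

At each bracket, the input of smaller rank lies outside $S$ and has the rank of that bracket. The same holds for the outputs of cobrackets. Conditions (a) and (c) now say that the inputs, outputs and colors of each chain are arranged as in (6). ∎

A *cut* of $v$ is a splitting obtained from its comb by contracting all but one of the edges displayed in (6). The cuts of the vertices of $T/S$ thus give the graphs $T/(S\setminus\{e\})$, one for each $e\in S$.

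### 3.3. The height

In the notation (5), put
$$h(v)=\sum_{i=1}^{n-1}a_i+\sum_{j=1}^{m-1}c_jb_j.$$
The *height* of a numbered graph is the nonnegative integer $\sum_vh(v)$.

**Lemma 3.3.1.** *A lossless splitting does not increase the height. It preserves the height if and only if it is a cut.*

*Proof.* Split $v$ into $u\to w$, and suppose first that $u$ receives all inputs. Then $u$ has the same first sum as $v$, and the first sum of $w$ is empty. So we need only compare the second sums.

Let $J\subset\{b_1,\dots,b_m\}$ be the set of output ranks of $w$, and $J^c$ its complement. We have $|J|\ge2$, because $w$ has only one input. The new edge has rank $\min J$, so $u$ has output ranks $J'=J^c\cup\{\min J\}$.

The second sums of $h(u)$ and $h(w)$ use the elements of $J'$ and of $J$, omitting the maximum of each. One of these maxima is $b_m$; call the other $b$. The ranks used are then
$$b_1,\dots,b_{m-1},\quad\text{with the entry }b\text{ replaced by }\min J.$$
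Both $J$ and $J'$ contain $\min J$, so $\min J\le b$. Since $|J|\ge2$, equality holds exactly when $J=\{b_j,\dots,b_m\}$ for some $j<m$.

These ranks are multiplied by the positive numbers $c_1,\dots,c_{m-1}$ in some order $\pi$. The second sums of $h(u)$ and $h(w)$ therefore add up to at most
$$\sum_{p=1}^{m-1}c_{\pi(p)}b_p\le\sum_{p=1}^{m-1}c_pb_p.$$
This is the rearrangement inequality. As the $b_p$ increase strictly, it is strict unless $c_{\pi(p)}=c_p$ for all $p$.

So the height does not increase. It is preserved exactly when $J=\{b_j,\dots,b_m\}$ and $w$ receives the colors $c_j,\dots,c_{m-1}$. This is the cut at the edge of (6) entering $y_j$.

If instead $w$ receives all outputs, it also receives all colors, and the second sum is unchanged. Apply the same argument to the inputs, with all coefficients equal to $1$. The height does not increase, and it is preserved exactly when $u$ receives the inputs of ranks $a_i,\dots,a_n$ for some $i<n$. This is the cut at the edge of (6) leaving $x_i$. ∎

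### 3.4. The minimal resolution

**Theorem 3.4.1.** *The projection $(\mathcal F(E),\delta)\to\mathcal P$ is a minimal resolution.*

*Proof.* Minimality is clear. By Lemmas 2.3.1 and 3.1.1 it suffices to show that $D_N$ is pure. Filter $D_N$ by height. By Lemma 3.3.1 the associated graded differential is the sum of the cuts. By Lemma 3.2.1 the associated graded complex is then a direct sum of complexes $K_T$, one for each trivalent numbered graph $T$ with $N$ full paths. Since $T$ has no nontrivial automorphism, $K_T$ has as a basis the graphs $T/S$, where $S$ runs over the subsets of the set $A$ of good edges of $T$.

Fix an ordering $\omega$ of the edges of $T$ which leave a vertex and are not good. If $A\setminus S=\{e_1,\dots,e_r\}$, identify the graph $T/S$, oriented by $(e_1,\dots,e_r,\omega)$, with $e_1\wedge\dots\wedge e_r$. This identifies $K_T$ with the exterior algebra on $A$, and its differential with left multiplication by $\sum_{e\in A}e$.

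If $A$ contains an edge $e$, then $\partial/\partial e$ is a contracting homotopy. If $A$ is empty, then $K_T$ is spanned by $T$, which has excess zero. In both cases $K_T$ is pure. ∎

From now on $\mathcal P_\infty=(\mathcal F(E),\delta)$.

### 3.5. Dioperads, properads and compatible brackets

Splittings, comb expansions and the contractions of Lemma 3.2.1 preserve the number of components and the first Betti number of a graph. The proof therefore applies word for word to connected graphs and to trees. It gives the minimal resolutions of the properad and of the dioperad defined by (2)–(4). Restricting to trees with one input, and reversing the arrows, gives the minimal resolution of $\mathcal Lie^2$.

The argument uses only that the colors are positive integers. With colors $1,\dots,r$ it resolves the analogous prop with $r$ pairwise compatible cobrackets.

## 4. The prop profile III: Representations

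We expand the Schouten bracket as a sum over trees with two vertices, and then compare this sum with $\delta$.

### 4.1. Taylor coefficients

Let $\mathbf t=\sum_at^ae_a$, an element of degree zero, and let $\operatorname{pr}\colon W^{\otimes m}\to\odot^mW$ be the projection. A series satisfying conditions 1, 2 and 4 of Theorem B can be written uniquely as
$$\Gamma=\sum_{m,n\ge1}\ \sum_{k=0}^{m-1}\frac{\hbar^k}{m!\,n!}\operatorname{pr}\gamma_{m,n,k}(\mathbf t^{\otimes n}).\tag{7}$$
Its *Taylor coefficients* $\gamma_{m,n,k}\colon V^{\otimes n}\to W^{\otimes m}$ are arbitrary maps of degree two which are graded symmetric in the inputs and in the outputs.

Differentiating (7) and using (1), we get
$$X:=\sum_a\frac{\partial\Gamma}{\partial\psi_a}e_a=\sum_{m,n,k}\frac{\hbar^k}{(m-1)!\,n!}(\operatorname{pr}\otimes s^{-1})\gamma_{m,n,k}(\mathbf t^{\otimes n}),$$
$$\tfrac12[\Gamma,\Gamma]_S=\sum_{m,n,k}\frac{\hbar^k}{m!\,(n-1)!}\operatorname{pr}\gamma_{m,n,k}(X\otimes\mathbf t^{\otimes(n-1)}).$$

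Substitute the first formula into the second. Each term feeds one output of some $\gamma_{m',n',k'}$ through $s^{-1}$ into one input of some $\gamma_{m'',n'',k''}$. With $m=m'+m''-1$ and $n=n'+n''-1$, its numerical factor is
$$\frac1{(m'-1)!\,n'!\,m''!\,(n''-1)!}=\frac1{m!\,n!}\binom m{m''}\binom n{n'}.$$
The binomial coefficients count the ways to distribute labeled legs between the two vertices. Hence the Taylor coefficient of $\frac12[\Gamma,\Gamma]_S$ with indices $(m,n,k)$ is
$$R_{m,n,k}=\sum_\Theta\gamma_\Theta.\tag{8}$$
Here $\Theta$ runs over the trees $u\to w$ of type $(m,n)$ with labeled legs and with exponents $k'+k''=k$ at the vertices. The map $\gamma_\Theta$ is the composite along $\Theta$, with Taylor coefficients at the vertices and $s^{-1}$ on the internal edge.

Since $n',n''\ge1$ and $k'+k''\le m'+m''-2$, the sum is empty unless $n\ge1$ and $0\le k\le m-1$.

### 4.2. Proof of Theorem B

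Put $\mu_{m,n,k}=(s^{-1})^{\otimes m}\gamma_{m,n,k}$. As $s^{-1}$ is odd, these are arbitrary maps $V^{\otimes n}\to V^{\otimes m}$ of degree $2-m$, symmetric in the inputs and skew-symmetric in the outputs. Series satisfying conditions 1, 2 and 4 are therefore in bijection with pairs $(d,\rho)$, where $d$ is an endomorphism of $V$ of degree one and $\rho\colon\mathcal F(E)\to\mathcal End_V$ is a morphism of graded props. The bijection is
$$d=\mu_{1,1,0},\qquad\rho(g_{m,n,k})=\mu_{m,n,k}\quad(m+n\ge3).$$
The morphism $\rho$ evaluates a graph by placing a Taylor coefficient at each vertex and $s^{-1}$ on each edge leaving a vertex. The Taylor coefficients are even, and the odd maps $s^{-1}$ are taken in the order given by the orientation.

It remains to interpret condition 3, which says that all $R_{m,n,k}$ vanish. First, $R_{1,1,0}=sd^2$. Now let $m+n\ge3$, write $\mu=\mu_{m,n,k}$, and apply $(s^{-1})^{\otimes m}$ to (8). There are three kinds of trees.

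- If $u$ is bivalent, then $d$ acts on one input. These trees contribute $\mu d$.
- If $w$ is bivalent, then $sds^{-1}$ acts on one output of $\gamma_{m,n,k}$. Moving $d$ past the other $m-1$ copies of $s^{-1}$ shows that these trees contribute $(-1)^{m-1}d\mu$.
- The remaining trees are the splittings of $g_{m,n,k}$, with orientation $(o_1,\dots,o_m,e)$. They contribute $(-1)^m\rho(\delta g_{m,n,k})$.

Adding these up gives
$$(s^{-1})^{\otimes m}R_{m,n,k}=(-1)^m\bigl(\rho(\delta g_{m,n,k})-\partial\rho(g_{m,n,k})\bigr).\tag{9}$$
So $[\Gamma,\Gamma]_S=0$ if and only if $d^2=0$ and $\rho\delta=\partial\rho$ on generators, and hence on all of $\mathcal F(E)$. This says that $(d,\rho)$ is a representation of $(\mathcal F(E),\delta)$, which by Theorem 3.4.1 is the minimal resolution of $\mathcal P$. ∎

### 4.3. Proof of Theorem A

For $V=\mathbb R^n$ in degree zero we have $|t^a|=0$ and $|\psi_a|=1$. Conditions 1, 2 and 4 say that $\Gamma=P_1+\hbar P_2$, where $P_1$ and $P_2$ are formal bivector fields vanishing at $0$. Condition 3 becomes
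$$[P_1,P_1]_S=[P_1,P_2]_S=[P_2,P_2]_S=0.$$
This holds exactly when $P_1$, $P_2$ and $P_1+P_2$ are Poisson. ∎

## Appendix A. Uniqueness of the minimal resolution

The following standard argument is needed only to justify speaking of *the* minimal resolution. The prop $\mathcal P$ is weight graded, with generators of weight one. As in [11], resolutions are taken to be weight graded, with generators of positive weight. In ours, $g_{m,n,k}$ has weight $m+n-2$.

Let $\mathcal F(E')\to\mathcal P$ be another minimal resolution. Since $\mathcal P$ has zero differential, this map is surjective with acyclic kernel. The differential of a generator involves only generators of smaller weight. We can therefore lift $\mathcal F(E)\to\mathcal P$ to a morphism $f\colon\mathcal F(E)\to\mathcal F(E')$ by induction on weight, averaging at each step to make the lift equivariant. The morphism $f$ is a quasi-isomorphism.

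Suppose that its linear part $E\to E'$ is bijective in weights below $p$. Filtering by the number of vertices shows that, in weight $p$, the map $f$ is bijective on the subcomplexes spanned by graphs with at least two vertices. By the five lemma it induces a quasi-isomorphism of the quotients $E_{(p)}\to E'_{(p)}$. These have zero differential by minimality, so the linear part is bijective in weight $p$ as well. By induction, $f$ is an isomorphism.
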